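\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Supp}{Supp}

\title{Short proofs of the splitting theorems for separable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao proved that the \emph{splittings} of the symmetric group $W=S_n$ are exactly the pairs $(W/U,U)$ in which $U$ is the right weak order ideal generated by a separable permutation. We give a short, self-contained proof. The generating function computations of the original argument are replaced by a single $4$-cycle, which would have to belong to both factors of a minimal counterexample.

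We also give a short extremal proof of their theorem that the multiplication map $W/U\times U\to W$ is surjective for every principal right weak order ideal $U$ in every Coxeter group.

Finally, the same extremal argument shows that for finite $W$ this map is bijective only if $U$ is generated by a separable element. For Weyl groups this was recently proved type by type. Our proof is uniform and includes the noncrystallographic groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{separable permutations} are those in which no four entries appear in the relative order $2413$ or $3142$. They can be built from a single entry by direct and skew sums \cite{BBL}, and Gaetz and Gao \cite{GG1} extended this recursion to define separable elements of finite Weyl groups.

For a subset $U$ of a Coxeter group $W$, the \emph{generalized quotient} of Bj\"orner and Wachs \cite{BW} is
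\[
W/U=\{x\in W \mid \ell(xy)=\ell(x)+\ell(y)\text{ for all }y\in U\}.
\]
A \emph{splitting} of $W$ is a pair $(X,Y)$ of subsets such that multiplication $X\times Y\to W$ is bijective and $\ell(xy)=\ell(x)+\ell(y)$ for all $x\in X$ and $y\in Y$. In 1988 Bj\"orner and Wachs asked which pairs $(S_n/U,U)$ are splittings. The main theorem of Gaetz and Gao \cite{GG2} determines all splittings of $S_n$: they are the pairs $(S_n/U,U)$ with $U=[e,u]_R$ and $u$ separable. That paper also proves that $S_n/U\times U\to S_n$ is surjective whether or not $u$ is separable. Liu and Yu \cite{LY} treated type $B$. Recently Gaetz and Gao \cite{GG3} extended surjectivity to all Coxeter groups, and the classification of splittings into intervals to all finite Weyl groups. In type $A$ that classification still rests on \cite{GG2}. Here we give simpler proofs of all these statements, assuming only textbook facts about Coxeter groups.

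Section \ref{sec:background} lists those facts, and Section \ref{sec:separable} defines separable elements.

Section \ref{sec:results} states the results and compares our arguments with the earlier ones. Theorem \ref{thm:if}, that separable elements give splittings, is proved there. Theorem \ref{thm:main} is the classification of arbitrary splittings of $S_n$, Theorem \ref{thm:surj} is the surjectivity theorem, and Theorem \ref{thm:uniform} classifies splittings into intervals in every finite Coxeter group.

Sections \ref{sec:main}, \ref{sec:surj}, and \ref{sec:uniform} prove Theorems \ref{thm:main}, \ref{thm:surj}, and \ref{thm:uniform} in turn. The last two sections are not needed for Theorem \ref{thm:main}.

\section{Background and definitions}\label{sec:background}

References for this section are \cite{BB, Hum}. Let $(W,S)$ be a Coxeter system with length function $\ell$. A product $g_1\cdots g_k$ is \emph{reduced} if its length is $\ell(g_1)+\cdots+\ell(g_k)$. The \emph{right} and \emph{left weak orders} are defined by declaring $x\leq_R xy$ and $y\leq_L xy$ whenever $xy$ is reduced. All reduced words for $g$ use the same set of letters $\Supp(g)$, and $g$ has \emph{full support} if $\Supp(g)=S$.

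The group $W$ acts on a real vector space $V$ with a basis of simple roots $\alpha_s$, preserving a symmetric bilinear form, by $s\mu=\mu-(\mu,\alpha_s)\alpha_s$. We write $\Phi=\Phi^+\sqcup\Phi^-$ for the root system, $t_\beta$ for the reflection in a root $\beta$, and
\[
N(g)=\{\beta\in\Phi^+\mid g^{-1}\beta\in\Phi^-\}
\]
for the \emph{left inversion set} of $g$. A vector $\lambda\in V$ is \emph{dominant} if $(\lambda,\alpha_s)\geq0$ for all $s\in S$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $\Phi_J$ be its root system, and let $W^J$ be the set of shortest representatives of the cosets $gW_J$. Lengths and inversion sets of elements of $W_J$ are the same in $W_J$ as in $W$.

\begin{prop}\label{prop:standard}
The following hold in any Coxeter group.
\begin{enumerate}
\item For $\beta\in\Phi^+$, we have $\ell(gt_\beta)>\ell(g)$ if and only if $g\beta\in\Phi^+$. Thus $gs$ is reduced if and only if $g\alpha_s\in\Phi^+$, and $sg$ is reduced if and only if $g^{-1}\alpha_s\in\Phi^+$.
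\item We have $y\leq_R u$ if and only if $N(y)\subseteq N(u)$. The product $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$.
\item The pair $(W^J,W_J)$ is a splitting.
\item If $W$ is finite, the form on $V$ is positive definite and each $W$-orbit in $V$ contains exactly one dominant vector. The longest element $w_0$ is an involution, $\ell(w_0g)=\ell(gw_0)=\ell(w_0)-\ell(g)$, and $N(gw_0)=\Phi^+\setminus N(g)$.
\end{enumerate}
\end{prop}

In particular, if $wu=w_0$, then $\Phi^+=N(w^{-1})\sqcup N(u)$, so that
\begin{equation}\label{eq:dual}
xu\text{ is reduced}\iff x\leq_L w,\qquad wy\text{ is reduced}\iff y\leq_R u.
\end{equation}

We write $u\in S_n$ as the word $u(1)\cdots u(n)$ and multiply by $(xy)(i)=x(y(i))$. Then $N(u)$ is identified with the set of pairs of values $a<b$ such that $b$ precedes $a$ in $u$, and $\ell(u)$ is the number of these pairs.

\section{Separable elements of Coxeter groups}\label{sec:separable}

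We use the definition of \cite{GG1} in the form given by Adenbaum and Grinberg \cite{AG}, which applies to every finite Coxeter group.

\begin{defin}\label{def:separable}
The \emph{separable} elements of finite Coxeter groups are those generated by the following rules.
\begin{enumerate}
\item[(S1)] The identity is separable.
\item[(S2)] If $u_1\in W_1$ and $u_2\in W_2$ are separable, so is $(u_1,u_2)\in W_1\times W_2$.
\item[(S3)] If $J\subsetneq S$ and $u$ is separable in $W_J$, then $u$ and $w_0u$ are separable in $W$.
\end{enumerate}
\end{defin}

The two conclusions of (S3) correspond to the empty and full pivots of \cite{GG2}; see \cite[Theorem 3.9]{AG} for the agreement of the definitions in Weyl groups. The link with patterns is classical \cite{BBL}, and we include a proof of the direction we use.

\begin{prop}\label{prop:patterns}
If $u\in S_n$ avoids $2413$ and $3142$, then $u$ is separable in the sense of Definition \ref{def:separable}.
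\end{prop}
\begin{proof}
For words $A$ and $B$, write $A<B$ if every entry of $A$ is less than every entry of $B$. We claim that for $n\geq2$ the word $u$ can be cut into two nonempty pieces, one less than the other. This is clear for $n=2$. For $n>2$, delete the entry $n$ and, by induction, cut what remains as $AB$. Reversal exchanges the two patterns, so we may assume $A<B$. If $n$ is the first entry of $u$, cut after $n$. If $n$ follows all of $A$, cut after $A$. Otherwise $u=A'\,n\,A''B$ with $A',A''$ nonempty. Avoidance of $2413$ forces $A'<A''$, and we cut after $A'$.

By the claim, $u$ or $w_0u$ lies in $S_k\times S_{n-k}$ for some $0<k<n$. Its two components avoid both patterns, so the result follows by induction from (S1)--(S3).
\end{proof}

\section{Splittings and generalized quotients}\label{sec:results}

For $u\in W$ put
\[
X_u=\{x\in W\mid xu\text{ is reduced}\},\qquad Y_u=[e,u]_R.
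\]
If $xu$ is reduced then so is $xy$ for every $y\leq_R u$. Hence $X_u=W/Y_u$.

When $W$ is finite, \eqref{eq:dual} gives $X_u=[e,w_0u^{-1}]_L$. The length-preserving anti-automorphism $g\mapsto g^*=w_0g^{-1}w_0$ exchanges the two weak orders. It sends $w_0u^{-1}$ to $w_0u$ and $u$ to $w_0(w_0u)^{-1}$. Therefore
\begin{equation}\label{eq:star}
(X_{w_0u},Y_{w_0u})=(Y_u^*,X_u^*).
\end{equation}

The first theorem is due to Wei \cite{Wei} for $S_n$ and to Gaetz and Gao \cite[Theorem 3]{GG2} for Weyl groups. We use the same induction as \cite{GG2}, arranged so that no information about rank generating functions is required.

\begin{thm}\label{thm:if}
If $u$ is a separable element of a finite Coxeter group $W$, then $(X_u,Y_u)$ is a splitting of $W$.
\end{thm}
\begin{proof}
The conclusion holds for $u=e$ and is preserved by direct products, so only (S3) needs attention. Let $u\in W_J$, and suppose that $(X_u\cap W_J,Y_u)$ is a splitting of $W_J$. For $g\in W^J$ and $h\in W_J$ we have $\ell(ghu)-\ell(gh)=\ell(hu)-\ell(h)$, so $X_u=W^J(X_u\cap W_J)$. Composing the splitting of $W_J$ with $(W^J,W_J)$ shows that $(X_u,Y_u)$ is a splitting of $W$. By \eqref{eq:star}, so is $(X_{w_0u},Y_{w_0u})$.
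\end{proof}

The main theorem says that $S_n$ has no other splittings. No assumption is made on the shape of $X$ or $Y$.

\begin{thm}[{Gaetz and Gao \cite[Theorems 3 and 4]{GG2}}]\label{thm:main}
A pair $(X,Y)$ of subsets of $S_n$ is a splitting if and only if $Y=[e,u]_R$ and $X=S_n/Y$ for some $u$ avoiding $2413$ and $3142$.
\end{thm}

The only earlier proof we know is the one in \cite{GG2}. It describes the minimal non-separable permutations and shows, by a $q$-multinomial computation that uses the rank-symmetry theorem of \cite{GG1}, that their lower intervals fail to be rank-symmetric in a specified degree. This contradicts the symmetry of products of cyclotomic polynomials. In Section \ref{sec:main} we keep the two elementary operations on splittings from that proof, and replace all of the enumeration by one explicit element of $X\cap Y$.

\begin{thm}[{Gaetz and Gao \cite[Theorem 5]{GG2}, \cite[Theorem 1.3]{GG3}}]\label{thm:surj}
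For every element $u$ of any Coxeter group $W$, the multiplication map $X_u\times Y_u\to W$ is surjective.
\end{thm}

For $S_n$ this was proved in \cite{GG2} by modifying wiring diagrams. The simpler and more general proof in \cite{GG3} first shows that $[e,w]_L\cap[e,u]_R$ has a greatest element in Bruhat order, by iterating two Bruhat projections. Two further lemmas, each using the exchange condition, show that this element gives a factorization of $w$. The proof in Section \ref{sec:surj} needs none of these intermediate results. It consists of one extremal choice and one application of Proposition \ref{prop:standard}(1).

\begin{thm}\label{thm:uniform}
For an element $u$ of a finite Coxeter group $W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is separable;
\item[(ii)] $(X_u,Y_u)$ is a splitting of $W$;
\item[(iii)] $X_u\cap Y_u=\{e\}$.
\end{enumerate}
\end{thm}

For Weyl groups, the equivalence of (i) and (ii) was conjectured in \cite{GG2}, and the full statement is \cite[Theorem 1.4 and Corollary 1.5]{GG3}. The proof there quotes \cite{GG2} and \cite{LY} for types $A$ and $B$, analyzes roots and Dynkin diagrams in types $D$ and $E$, and handles the other exceptional types computationally. The proof in Section \ref{sec:uniform} does not use the classification, and it also covers $H_3$, $H_4$, and all dihedral groups.

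\begin{remark}
Since $X_u^{-1}=Y_{uw_0}$, Theorems \ref{thm:surj} and \ref{thm:uniform} give
\[
|[e,u]_R|\cdot|[e,uw_0]_R|\geq|W|
\]
in every finite Coxeter group, with equality exactly when $u$ is separable. As explained in \cite{GG2}, the case $W=S_n$ is Sidorenko's inequality \cite{Sid} for linear extensions of two-dimensional posets.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $(X,Y)$ be a splitting of a finite Coxeter group $W$, and write $w_0=wu$ with $w\in X$ and $u\in Y$. We call $u$ the \emph{top} of the splitting. The restriction in Proposition \ref{prop:restrict} and, up to conjugation by $w_0$, the flip in Proposition \ref{prop:flip} come from \cite[Section 6]{GG2}. We prove everything we need about them.

\begin{prop}\label{prop:restrict}
Let $(X,Y)$ be a splitting with top $u$.
\begin{enumerate}
\item We have $X\cap Y=\{e\}$.
\item We have $X\subseteq X_u$ and $Y\subseteq Y_u$, with equality in both if $u$ is separable.
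\item For $J\subseteq S$, the pair $(X\cap W_J,Y\cap W_J)$ is a splitting of $W_J$ whose top $u'$ satisfies $N(u')=N(u)\cap\Phi_J$. If $u'$ is separable in $W_J$, then
\[
X_u\cap W_J\subseteq X\quad\text{and}\quad Y_u\cap W_J\subseteq Y.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) The only reduced factorization of $e$ is $e\cdot e$, so $e\in X\cap Y$. Any other $z\in X\cap Y$ would have the two factorizations $z\cdot e=e\cdot z$.

(2) The products $xu$ and $wy$ are reduced for $x\in X$ and $y\in Y$, so the inclusions follow from \eqref{eq:dual}. If $u$ is separable, then $|X_u||Y_u|=|W|=|X||Y|$ by Theorem \ref{thm:if}.

(3) Both factors in a reduced factorization of an element of $W_J$ lie in $W_J$, so we obtain a splitting. Let $w'u'$ be its factorization of the longest element of $W_J$. Then $\Phi_J^+=N(w'^{-1})\sqcup N(u')$. By (2), the first part is disjoint from $N(u)$ and the second is contained in $N(u)$. Thus $N(u')=N(u)\cap\Phi_J$. By Proposition \ref{prop:standard}(2), the sets $X_{u'}$ and $Y_{u'}$, formed in $W_J$, are then $X_u\cap W_J$ and $Y_u\cap W_J$. The last assertion is (2) applied in $W_J$.
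\end{proof}

\begin{prop}\label{prop:flip}
If $(X,Y)$ is a splitting with top $u$, then its \emph{flip} $(w_0Xu,\,u^{-1}Y)$ is a splitting with top $u^{-1}$. Moreover, $w_0X_uu\subseteq X_{u^{-1}}$ and $u^{-1}Y_u\subseteq Y_{u^{-1}}$.
\end{prop}
\begin{proof}
For $x\in X_u$ and $y\in Y_u$, the product $(w_0xu)(u^{-1}y)=w_0xy$ is reduced, since
\[
\ell(w_0xu)+\ell(u^{-1}y)=\bigl(\ell(w_0)-\ell(x)-\ell(u)\bigr)+\bigl(\ell(u)-\ell(y)\bigr)=\ell(w_0xy).
\]
As $(x,y)$ runs over $X\times Y$, this product takes each value in $W$ once, and it equals $w_0$ when $x=y=e$. This proves the first statement. Taking $y=e$ gives the first inclusion, and taking $x=e$ gives the second by \eqref{eq:dual}.
\end{proof}

We will contradict Proposition \ref{prop:restrict}(1). Common elements of $X_u$ and $Y_u$ are also the obstruction used in \cite[Section 5]{GG3} for types $D$ and $E$. Here the element must be shown to lie in the possibly smaller sets $X$ and $Y$, and the flip accomplishes this. The idea of imposing minimality on both an element and its inverse appears, as we recall, in \cite{LY}.

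\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:if} and Propositions \ref{prop:patterns} and \ref{prop:restrict}(2), it suffices to show that the top $u$ of every splitting $(X,Y)$ of $S_n$ avoids $2413$ and $3142$. We use induction on $n$, with nothing to prove for $n\leq3$. Suppose that $u$ contains one of the patterns. They are inverse to each other, so after flipping if necessary we may assume that $u$ contains $2413$.

\emph{Step 1: the shape of $u$.} Apply Proposition \ref{prop:restrict}(3) and the inductive hypothesis to the stabilizers of $1$ and of $n$. We find that deleting either of these values from $u$ leaves a word that avoids both patterns. The same holds for $u^{-1}$, the top of the flip. Hence every occurrence of $2413$ in $u$ uses the values $1$ and $n$ and the positions $1$ and $n$. So there is only one occurrence, namely $a\,n\,1\,b$ with $a=u(1)<b=u(n)$.

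Let $c$ be any other entry of $u$. In each of the following situations, one of the two listed subwords would be a second occurrence:
\[
\begin{array}{lll}
c\text{ precedes }n: & c\,n\,1\,b\ \text{ if }c<b, & a\,c\,1\,b\ \text{ if }c>b;\\[2pt]
c\text{ follows }1: & a\,n\,c\,b\ \text{ if }c<a, & a\,n\,1\,c\ \text{ if }c>a;\\[2pt]
c\text{ stands between }n\text{ and }1: & a\,n\,c\,b\ \text{ if }c<a, & a\,c\,1\,b\ \text{ if }c>b.
\end{array}
\]
Thus $c$ stands between $n$ and $1$, and $a<c<b$. It follows that
\[
u=2\ \ n\ \ \sigma\ \ 1\ \ (n-1)
\]
for some arrangement $\sigma$ of $3,\ldots,n-2$, which is empty if $n=4$.

\emph{Step 2: a common element of $X$ and $Y$.} Sort $\sigma$ into increasing order to obtain the $4$-cycle
\[
z=2\ \ n\ \ 3\ 4\cdots(n-2)\ \ 1\ \ (n-1).
\]
Then $N(z)\subseteq N(u)$, so $z\in Y_u$. Also
\[
zu=n\ \ (n-1)\ \ \sigma\ \ 2\ \ 1.
\]
If $\sigma$ has $k$ inversions, then $\ell(z)=2n-5$, $\ell(u)=2n-5+k$, and $\ell(zu)=4n-10+k$. Hence $z\in X_u$.

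By Proposition \ref{prop:flip} we have $w_0zu\in X_{u^{-1}}$ and $u^{-1}z\in Y_{u^{-1}}$. Both permutations fix $n$, since $zu(n)=1$ and $z(n)=u(n)$. The restriction of the flip to the stabilizer of $n$ has separable top, by induction and Proposition \ref{prop:patterns}. Proposition \ref{prop:restrict}(3), applied to the flip, therefore gives
\[
w_0zu\in w_0Xu\quad\text{and}\quad u^{-1}z\in u^{-1}Y.
\]
So $e\neq z\in X\cap Y$, contradicting Proposition \ref{prop:restrict}(1).
\end{proof}

\begin{remark}
Some special feature of $S_n$ has to enter this proof, since the Weyl group of type $F_4$ has a splitting whose second factor is not an interval \cite{GG2}.
\end{remark}

\section{Proof of Theorem \ref{thm:surj}}\label{sec:surj}

Fix elements $w,u$ of an arbitrary Coxeter group. Call a pair $(x,v)$ \emph{admissible} if
\[
x\leq_R w,\qquad v\leq_L u,\qquad xv\text{ is reduced}.
\]
Its \emph{product} is $xv$ and its \emph{length} is $\ell(xv)$. These notions have a left-right symmetry, given by $(w,u,x,v)\mapsto(u^{-1},w^{-1},v^{-1},x^{-1})$.

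\begin{lem}\label{lem:slide}
Let $(x,v)$ be admissible, and let $s\in S$ satisfy $x<_R xs\leq_R w$.
\begin{enumerate}
\item If $\ell(sv)<\ell(v)$, then $(xs,sv)$ is admissible and has the same product.
\item If $\ell(sv)>\ell(v)$, then $(xs,v)$ is admissible and longer.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate. Part (2) is a standard observation (compare \cite[Lemma 2.2.10]{BB}). The roots $\beta=v^{-1}\alpha_s$ and $xv\beta=x\alpha_s$ are positive, so $xsv=xvt_\beta$ is longer than $xv$ by Proposition \ref{prop:standard}(1). Thus $\ell(xsv)\geq\ell(x)+1+\ell(v)$, and $(xs)v$ is reduced.
\end{proof}

We call the passage from $(x,v)$ to the new pair a \emph{slide}. Sliding along the letters of a reduced word for $x^{-1}w$ turns the first coordinate into $w$.

\begin{proof}[Proof of Theorem \ref{thm:surj}]
Let $w\in W$. The set of admissible pairs is finite and contains $(e,e)$. Choose a longest one, and let $m$ be its product. A slide from a longest pair must be of type (1), so it leads to another longest pair with the same product. Sliding until the first coordinate is $w$, we obtain $m=wv$ with $v\leq_L u$. By left-right symmetry we also obtain a reduced factorization $m=xu$. Hence
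\[
w=x\cdot uv^{-1},
\]
where $x\in X_u$ and $uv^{-1}\in Y_u$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

Now let $W$ be finite. We will repeat the argument of Section \ref{sec:surj} with $w=w_0u^{-1}$, maximizing over a smaller family of admissible pairs. The following variant of a standard fact about stabilizers (see \cite[Section 1.12]{Hum}) keeps track of supports.

\begin{lem}\label{lem:fix}
If $yv$ is reduced, $\lambda$ is dominant, and $yv\lambda=v\lambda$, then every $s\in\Supp(y)$ fixes $v\lambda$. In particular, an element has full support if and only if it fixes no nonzero dominant vector.
\end{lem}
\begin{proof}
By Proposition \ref{prop:standard}(1),
\begin{equation}\label{eq:dominant}
(g\lambda,\alpha_s)=(\lambda,g^{-1}\alpha_s)\geq0\quad\text{whenever }\ell(sg)>\ell(g).
\end{equation}
So as the letters of a reduced word for $y$ are applied to $v\lambda$, each subtracts a nonnegative multiple of a simple root. The total change is zero, so each of these multiples is zero.

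Taking $v=e$, a dominant vector fixed by an element of full support is orthogonal to every simple root, and so is zero. Conversely, if $s\notin\Supp(y)$, then $y$ fixes the dominant vector $\lambda$ with $(\lambda,\alpha_s)=1$ and $(\lambda,\alpha_t)=0$ for $t\neq s$.
\end{proof}

\begin{prop}\label{prop:full}
If $wu=w_0$ and both $w$ and $u$ have full support, then $X_u\cap Y_u$ contains an element of full support.
\end{prop}
\begin{proof}
Consider the admissible pairs $(x,v)$ for which one of $x^{-1}w$ and $uv^{-1}$ is the identity and the other has full support. The pair $(e,u)$ is one of them. Choose a longest such pair. By left-right symmetry we may assume that it is $(x,u)$, where $z=x^{-1}w$ has full support.

Slide along a reduced word $s_1\cdots s_k$ for $z$, arriving at an admissible pair $(w,v)$. The successive second coordinates satisfy
\[
u=v_0\geq_L v_1\geq_L\cdots\geq_L v_k=v,\qquad \ell(s_iv_i)>\ell(v_i)\quad(1\leq i\leq k).
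\]
Since $wv$ is reduced, \eqref{eq:dual} shows that $v\leq_R u$ as well. We thus have two reduced factorizations
\[
u=yv=vy'.
\]
We show that $y'$, and then $y$, has full support.

Let $\lambda$ be a dominant vector fixed by $y'$, so that $u\lambda=v\lambda$. By Lemma \ref{lem:fix}, every letter of $y$ fixes $v\lambda$. Hence $v_i\lambda=u\lambda$ for all $i$, and \eqref{eq:dominant} gives $(u\lambda,\alpha_{s_i})\geq0$. Every element of $S$ occurs among the $s_i$, so $u\lambda$ is dominant and therefore equals $\lambda$. Since $u$ has full support, $\lambda=0$. Thus $y'$ has full support.

Next let $\lambda$ be a dominant vector fixed by $y$, so that $u^{-1}\lambda=v^{-1}\lambda$. Apply Lemma \ref{lem:fix} to the reduced product $u^{-1}=y'^{-1}v^{-1}$. Every element of $\Supp(y')=S$ fixes $v^{-1}\lambda$, so $\lambda=0$. Thus $y=uv^{-1}$ has full support.

The pair $(w,v)$ therefore belongs to our family, and so is no longer than $(x,u)$. Every slide was consequently of type (1), and $xu=wv$. This says that $z=y$. Since $z\leq_L w$ and $y\leq_R u$, we have $z\in X_u\cap Y_u$.
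\end{proof}

\begin{example}
In type $G_2$, with generators $s$ and $t$, take $w=tst$ and $u=sts$. Sliding along $w$ gives
\[
(e,sts)\longrightarrow(t,sts)\longrightarrow(ts,ts)\longrightarrow(tst,s).
\]
The last two slides preserve the product. They follow the word $st$, which is both a suffix of $w$ and a prefix of $u$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Theorem \ref{thm:if} shows that (i) implies (ii), and Proposition \ref{prop:restrict}(1) shows that (ii) implies (iii). We prove that (iii) implies (i) by induction on $|S|$, the case $S=\emptyset$ being (S1).

Suppose that $S\neq\emptyset$ and $X_u\cap Y_u=\{e\}$. By Proposition \ref{prop:full}, one of $u$ and $w_0u^{-1}$ lacks full support. Since $(w_0u^{-1})^*=w_0u$ and $*$ permutes $S$, some $u'\in\{u,w_0u\}$ lies in $W_J$ for some $J\subsetneq S$. By \eqref{eq:star}, $u'$ satisfies (iii) in $W$, and hence in $W_J$. By induction $u'$ is separable in $W_J$, so $u$ is separable in $W$ by (S3).
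\end{proof}

\end{document}
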